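# A short proof of Glickenstein's theorem on homogeneous cross curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glickenstein determined the singularity types and rescaled limits of the negative cross curvature flow on compact manifolds modelled on Nil, Sol, $\widetilde{\mathrm{SL}}_2(\mathbb R)$ and $\widetilde{\mathrm E}(2)$. We give a short proof that includes the underlying ODE analysis. One monotone quantity handles all the finite-time singularities, and the limits of the deck groups are found without computing a group law. We also prove that no left-invariant metric on $\widetilde{\mathrm{SL}}_2(\mathbb R)$ is a cross curvature soliton, which the original theorem only suggests.

## 1. The theorem and its background

Let $k_1,k_2,k_3$ be the principal sectional curvatures of a Riemannian three-manifold. The cross curvature tensor $h$ of Chow and Hamilton [CH] has eigenvalues $k_2k_3,\ k_1k_3,\ k_1k_2$ in the corresponding orthonormal frame. We study the flow
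$$\partial_tg=-2h(g).$$
A *soliton* is a metric satisfying $-2h=\mathcal L_Xg+\alpha g$ for some vector field $X$ and constant $\alpha$.

Let $G$ be one of the simply connected groups Nil, Sol, $\widetilde{\mathrm{SL}}_2$, $\widetilde{\mathrm E}(2)$, and let $g_0$ be a left-invariant metric. By Milnor [M, §4], there is a left-invariant frame $F_i$, with dual coframe $\theta_i$, such that
$$[F_2,F_3]=-\epsilon_1F_1,\qquad [F_3,F_1]=\epsilon_2F_2,\qquad [F_1,F_2]=\epsilon_3F_3,$$
$$g_0=A\theta_1^2+B\theta_2^2+C\theta_3^2 .$$
Here $\epsilon=(1,0,0),\ (1,1,0),\ (1,1,1),\ (0,1,1)$ for the four groups respectively. In the last two cases we may assume $B\ge C$, by passing to the frame $(-F_1,F_3,F_2)$.

The Ricci tensor is diagonal in this frame, so the flow is an ODE for $A,B,C$. Let $g(t)$, $0\le t<T$, be its maximal solution. Every isometry of $g_0$ preserves $g(t)$, because the ODE can also be solved within the $\operatorname{Isom}(g_0)$-invariant metrics.

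Put $\mathcal K=\max|k_i|$. We use the singularity types and rescalings of [G].

| Type | Definition | Rescaling $g_s(t)$ |
|---|---|---|
| I | $T<\infty$, $(T-t)^{1/2}\mathcal K$ bounded | $s^{-1/2}g(T-st)$, $\ t>0$, $\ s\to0$ |
| IIb | $T=\infty$, $t^{1/2}\mathcal K$ unbounded | $s^{-1/3}g(s+s^{2/3}(t-1))$, $\ t\in\mathbb R$, $\ s\to\infty$ |
| III | $T=\infty$, $t^{1/2}\mathcal K$ bounded | $s^{-1/2}g(st)$, $\ t>0$, $\ s\to\infty$ |

The factor $s^{-1/3}$ is the curvature scale of the only Type IIb solutions that occur.

Let $\Gamma\subset\operatorname{Isom}(G,g_0)$ act freely, properly discontinuously and cocompactly. Fix any base point, and identify $G$ with $\mathbb R^3$ so that this point is $0$. We say that the rescaled quotients *converge to* $(g_\infty(t),\Gamma_\infty)$ if there are diffeomorphisms $\phi_s$ fixing $0$ with the following properties, where $\gamma^s=\phi_s^{-1}\gamma\phi_s$.

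1. $\phi_s^*g_s(t)\to g_\infty(t)$ on compact sets, locally uniformly in $t$.
2. Every element of $\Gamma_\infty$ is a limit of maps $\gamma_s^{\,s}$ with $\gamma_s\in\Gamma$.
3. If $s_j$ tends to the limiting value of $s$, $\gamma_j\in\Gamma$, and $\gamma_j^{s_j}(0)$ is bounded, then a subsequence of $\gamma_j^{s_j}$ converges to an element of $\Gamma_\infty$.

Convergence of maps is smooth on compact sets. This is the form in which [G] establishes convergence of the Riemannian groupoids $\Gamma\ltimes G$, there with $C^0$ convergence in condition 1. The limit is *collapsed* if $\Gamma_\infty$ has orbits of positive dimension. It is *compact* if the orbit space $\Gamma_\infty\backslash\mathbb R^3$ is compact.

**Theorem.** *For every $g_0$, $\Gamma$ and base point, the flow has the type below, and the corresponding rescaled quotients converge as follows.*

| Geometry | Type | $g_\infty$ | Orbit space | Limit |
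|---|---|---|---|---|
| Nil | III | Nil soliton | point | collapsed, compact |
| Sol | I | Sol soliton | Sol or $\mathbb Z\backslash\mathrm{Sol}$ | noncollapsed, noncompact |
| $\widetilde{\mathrm{SL}}_2$, $B\ne C$ | I | Sol soliton | Sol or $\mathbb Z\backslash\mathrm{Sol}$ | noncollapsed, noncompact |
| $\widetilde{\mathrm{SL}}_2$, $B=C$ | IIb | $\mathbb H^2\times\mathbb R$ | hyperbolic 2-orbifold | collapsed, compact |
| $\widetilde{\mathrm E}(2)$ | III | $\mathbb E^3$ | point | collapsed, compact |

*The metrics converge in $C^\infty$, except for nonflat metrics on $\widetilde{\mathrm E}(2)$. For these the convergence is $C^1$ and cannot be made $C^2$.*

*Nil, Sol and $\widetilde{\mathrm E}(2)$ carry left-invariant solitons, the last being $\mathbb E^3$. The group $\widetilde{\mathrm{SL}}_2$ carries none.*

This contains the main theorem of [G]. The summary statement in the arXiv version of [G] says "Type IIa" for Sol. That is a misprint, since the computation and the table there both give Type I.

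### Previous work

Lott [Lo] introduced the groupoid method for such limits and proved the Ricci flow analogue, which [G] reviews. The only proof of the cross curvature theorem that I know has two parts.

- Cao, Ni and Saloff-Coste [CNS] find the asymptotics of $A,B,C$ group by group. Sol is split into three subcases. Generic $\widetilde{\mathrm{SL}}_2$ takes four lemmas about regions of phase space and one further case.
- Glickenstein [G] quotes these asymptotics and conjugates each group law by explicit diffeomorphisms. For $\widetilde{\mathrm{SL}}_2$ this requires deriving the multiplication of the universal cover and following a branch of the arctangent through the limit.

Wears [W] later classified the *algebraic* solitons on these groups, that is, those arising from derivations of the Lie algebra.

### What is new

- The single monotone quantity $W$ of Proposition 1 replaces the case analyses of both Sol and generic $\widetilde{\mathrm{SL}}_2$.
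- The noncollapsed limit group is obtained by linearizing the deck group along one line (§4). One argument gives all the collapsed limit groups (§5).
- Solitons on $\widetilde{\mathrm{SL}}_2$ are excluded for arbitrary vector fields $X$ (§6).

The proof also allows $\Gamma\not\subset G$. It shows that the remark in [G] that the convergence can be improved to $C^\infty$ fails for nonflat $\widetilde{\mathrm E}(2)$.

Evolving structure constants is a standard device [GP, La], and a planar reduction of this flow appears in [CGS]. The coordinate dilations below are adapted from [G]. No result of these papers or of [CNS] is assumed. We use only Milnor's frame and Ricci formula, and two classical facts about lattices stated in §5.

## 2. The equations

Set
$$(a,b,c)=\frac{(\epsilon_1A,\ \epsilon_2B,\ \epsilon_3C)}{2\sqrt{ABC}},\qquad p=b-c,\qquad u=a+p,\qquad \sigma=a+b+c=u+2c .$$
The orthonormalized frame has structure constants $(\lambda_1,\lambda_2,\lambda_3)=(-2a,2b,2c)$. Milnor's formula [M, Theorem 4.3] gives the Ricci eigenvalues as $R_1=2\mu_2\mu_3$ and cyclically, where $\mu_i=\frac12(\lambda_1+\lambda_2+\lambda_3)-\lambda_i$. Here $\mu=(\sigma,-u,p-a)$, so
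$$R_1=2u(a-p),\qquad R_2=2\sigma(p-a),\qquad R_3=-2u\sigma. \tag{1}$$
Since $R_1=k_2+k_3$ and cyclically,
$$k_1=p^2-a^2-2a\sigma,\qquad k_2=a^2-p^2-2p\sigma,\qquad k_3=a^2-p^2+2p\sigma. \tag{2}$$
In particular,
$$k_3-k_1=4u(a+c),\qquad k_3-k_2=4p\sigma. \tag{3}$$

The flow is
$$(\ln A)'=-2k_2k_3,\qquad(\ln B)'=-2k_1k_3,\qquad(\ln C)'=-2k_1k_2. \tag{4}$$
Put $\rho=k_2k_3+k_1k_3-k_1k_2$. Then (4) gives
$$a'=a\big(\rho-2k_2(k_3-k_1)\big),\qquad b'=b\big(\rho-2k_1(k_3-k_2)\big),\qquad c'=c\rho.$$
Substituting (3), we obtain
$$a'=a\big(\rho-8u(a+c)k_2\big),\qquad p'=p\big(\rho-8b\sigma k_1\big),\qquad c'=c\rho. \tag{5}$$
Thus each of $a,p,c$ is either always positive or always zero.

We use the following coordinates on $G$.

| $G$ | $\theta_1$ | $\theta_2+i\theta_3$ |
|---|---|---|
| Nil | $dx+y\,dz$ | $dy+i\,dz$ |
| Sol | $dx+y\,dz$ | $dy+x\,dz+i\,dz$ |
| $\widetilde{\mathrm{SL}}_2$ | $dx+\sinh y\,dz$ | $e^{-ix}(dy+i\cosh y\,dz)$ |
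| $\widetilde{\mathrm E}(2)$ | $dx$ | $e^{-ix}(dy+i\,dz)$ |

In each row, $\sum\theta_i^2$ is complete on $\mathbb R^3$ and the Maurer–Cartan equations hold:
$$d\theta_1=\epsilon_1\theta_2\wedge\theta_3,\qquad d\theta_2=\epsilon_2\theta_1\wedge\theta_3,\qquad d\theta_3=-\epsilon_3\theta_1\wedge\theta_2.$$
This identifies $\mathbb R^3$ with $G$ and the given forms with its left-invariant coframe. A left translation puts the base point at $0$.

## 3. Asymptotics

The condition $a,p>0$ describes exactly the metrics on Sol and the metrics on $\widetilde{\mathrm{SL}}_2$ with $B\ne C$.

**Proposition 1.** *If $a,p>0$, the solution is of Type I, and as $t\to T$,*
$$B/A\to1,\qquad (T-t)(\ln A)'\to\tfrac12,\qquad C\sim2\sqrt{T-t}.$$

*Proof.* Introduce the time $\tau=\int_0^t8\sigma^4\,dt$. It tends to $\infty$ as $t\to T$. Otherwise (4) and $k_i=O(\sigma^2)$ would give $A,B,C$, and hence $\sigma$, finite positive limits. Then $T$ would be finite and the solution would extend past $T$.

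In Steps 1 and 2, divide $a,b,c,p,u$ by $\sigma$ and the $k_i$ by $\sigma^2$, keeping the same letters. A dot denotes $d/d\tau$. By (5), the point $(a,p,c)$ follows a polynomial vector field on the compact triangle $a+p+2c=1$, $\ a,p,c\ge0$.

*Step 1: $c\to0$.* Consider
$$W=\frac{c}{\min(a,p)} .$$
By (5),
$$\frac{d}{d\tau}\frac ca=u(a+c)k_2\,\frac ca,\qquad \frac{d}{d\tau}\frac cp=bk_1\,\frac cp .$$
If $a\le p$, then (2) gives $k_2\le-2p\le-u$. If $p\le a$, it gives $k_1\le-2a\le-u$. Since $b\ge c$, $u\le1$ and $W\ge c$, the locally Lipschitz function $W$ satisfies
$$\dot W\le-u^2c\,W\le-u^2c^2\quad\text{almost everywhere.}$$
So $W\le W(0)$, and therefore $1=u+2c\le(1+W(0))u$. Thus $u$ is bounded below by a positive constant, and integration gives $\int_0^\infty c^2\,d\tau<\infty$. As $\dot c$ is bounded, $c\to0$.

*Step 2: $a/p\to1$.* Put $\xi=\ln(a/p)$. By (5), $\dot\xi=bk_1-u(a+c)k_2$. On the side $c=0$ of the triangle, this polynomial equals $pk_1-ak_2=p-a$. Since $p-a=-u\tanh(\xi/2)$ and $u=1-2c$, we get
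$$\dot\xi=-\tanh(\xi/2)+O(c).$$
For any $\varepsilon>0$, Step 1 shows that $|\xi|$ eventually decreases at a definite rate whenever $|\xi|\ge\varepsilon$. Hence $\xi\to0$.

*Step 3: the scale.* Return to the unnormalized variables. We have shown that $(a,p,c)/\sigma\to(\frac12,\frac12,0)$. By (2) and (5),
$$(k_1,k_2,k_3)/\sigma^2\to(-1,-1,1),\qquad \sigma'/\sigma^5\to1 .$$
So $(\sigma^{-4})'\to-4$. This forces $T<\infty$, and $\sigma^{-4}$ has a limit at $T$. The limit is $0$ because $\tau\to\infty$. Hence $\sigma^{-4}\sim4(T-t)$, and the solution is of Type I. Finally,
$$B/A=b/a\to1,\qquad(\ln A)'\sim2\sigma^4,\qquad C=1/(4ab)\sim\sigma^{-2}.\qquad\blacksquare$$

The remaining cases reduce to one variable. Starred letters denote positive constants.

**Proposition 2.** *In each of the following cases $T=\infty$.*

*(i) On Nil, $A\sim A_*t^{-1/14}$, $B\sim B_*t^{3/14}$ and $C\sim C_*t^{3/14}$. The type is III.*

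*(ii) On $\widetilde{\mathrm{SL}}_2$ with $B=C$, we have $A\to A_*$, $B\sim B_*t^{1/3}$ and $\mathcal K\sim1/B$. The type is IIb.*

*(iii) On $\widetilde{\mathrm E}(2)$ with $B>C$, we have $A\sim A_*t^{1/3}$, $C\to C_*$, $B-C=O(t^{-1/6})$ and $\mathcal K\sim\mathcal K_*t^{-1/2}$. If $B=C$, the metric is flat and stationary. In both cases the type is III.*

*Proof.* (i) Here $k=a^2(-3,1,1)$ and $a'=-7a^5$, so $a^{-4}=a(0)^{-4}+28t$. Now integrate (4).

(ii) Put $r=a/c=A/B$. Then $k=c^2(-r(3r+4),\,r^2,\,r^2)$, and
$$(\ln r)'=-8c^4r^3(1+r),\qquad(\ln A)'=-2c^4r^4 .$$
So $r$ decreases and $A=A_*(1+r)^{1/4}$. Since $c^2=1/(4A)$,
$$(r^{-3})'=\tfrac32A_*^{-2}\sqrt{1+r}.$$
The right side is positive and continuous on $[0,r(0)]$. On bounded time intervals $r,A,B$ therefore stay in compact subsets of $(0,\infty)$. Hence $T=\infty$ and $r\sim r_*t^{-1/3}$, which gives the claims.

(iii) If $B=C$, then $a=p=0$ and $k=0$. Otherwise put $r=p/c=B/C-1$. Then $k=c^2(r^2,\,-r(3r+4),\,r(r+4))$, and
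$$(\ln r)'=-8c^4r^2(r+1)(r+2)<0.$$
Dividing (4) by this equation gives
$$\frac{d\ln A}{d\ln r}=-\frac{(3r+4)(r+4)}{4(r+1)(r+2)}=-2+O(r),\qquad \frac{d\ln C}{d\ln r}=-\frac{r(3r+4)}{4(r+1)(r+2)}=O(r).$$
So $r^2A$ and $C$ are given by positive continuous functions of $r\in[0,r(0)]$. Since $c^2=1/(4A(1+r))$, the same holds for
$$(r^{-6})'=\frac{3(r+2)}{(r+1)(r^2A)^2}.$$
As in (ii), $T=\infty$ and $r\sim r_*t^{-1/6}$. The claims follow, using $B-C=rC$ and $\mathcal K\sim r/A$. $\blacksquare$

## 4. The noncollapsed limits

Assume $a,p>0$. By Proposition 1, $A\to\infty$ as $t\to T$. Moreover, as $s\to0$,
$$\frac{A(T-st)}{A(T-s)}\to t^{-1/2},\qquad\frac{B(T-st)}{A(T-s)}\to t^{-1/2},\qquad\frac{C(T-st)}{s^{1/2}}\to2t^{1/2},$$
locally uniformly in $t>0$. Define
$$\phi_s(x,y,z)=(\delta x,\delta y,z),\qquad \delta^2=s^{1/2}/A(T-s)\to0 .$$

**The metric.** For both Sol and $\widetilde{\mathrm{SL}}_2$, the table in §2 gives the smooth limits
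$$\delta^{-1}\phi_s^*\theta_1\to dx+y\,dz,\qquad\delta^{-1}\phi_s^*\theta_2\to dy+x\,dz,\qquad\phi_s^*\theta_3\to dz .$$
This is the coframe of Sol. So $\phi_s^*g_s(t)$ converges smoothly to the left-invariant Sol metric
$$g_\infty(t)=t^{-1/2}\big[(dx+y\,dz)^2+(dy+x\,dz)^2\big]+2t^{1/2}dz^2 .$$
Like each $g_s$, it solves the time-reversed equation $\partial_tg=2h$. Also $g_\infty(t)=t^{1/2}\psi_t^*g_\infty(1)$, where $\psi_t(x,y,z)=(t^{-1/2}x,t^{-1/2}y,z)$. Differentiating at $t=1$ shows that $g_\infty(1)$ is a soliton.

**The group.** The $z$-axis $L$ is the integral curve of $F_3$ through $0$. By (3), $k_3>k_1,k_2$, so every isometry preserves $F_3$ up to sign. Hence the stabilizer $\Gamma_L$ of $L$ consists exactly of those $\gamma\in\Gamma$ with $\gamma(0)\in L$.

The group $\Gamma_L$ acts on the line $L$ isometrically, freely and properly discontinuously. It is therefore trivial or infinite cyclic, and acts by translations $z\mapsto z+\ell_\gamma$.

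Put $w=(x,y)$ and write $\gamma\in\Gamma_L$ as $\gamma(w,z)=(P(w,z),Q(w,z))$. Then $P(0,z)=0$ and $Q(0,z)=z+\ell_\gamma$. Consequently
$$\gamma^s(w,z)=\big(\delta^{-1}P(\delta w,z),\,Q(\delta w,z)\big)\longrightarrow\big(\partial_wP(0,z)\,w,\ z+\ell_\gamma\big)$$
smoothly. The limit is the linearization of $\gamma$ along $L$. Let $\Gamma_\infty$ be the group of these linearizations. Then condition 2 holds.

For condition 3, suppose that $\gamma_j^{s_j}(0)=\phi_{s_j}^{-1}(\gamma_j(0))$ is bounded. Then $\gamma_j(0)$ is bounded and its $w$-coordinate tends to $0$. By proper discontinuity, the $\gamma_j$ range over a finite set. So eventually $\gamma_j(0)\in L$, and a subsequence is a constant element of $\Gamma_L$. This proves condition 3.

The action on the $z$-coordinate shows that $\Gamma_\infty$ acts freely and properly discontinuously. The quotient is Sol itself if $\Gamma_L$ is trivial, and a plane bundle over a circle otherwise. In both cases it is noncollapsed and noncompact.

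## 5. The collapsed limits

Now $s\to\infty$. The metric limits follow by substituting Proposition 2 into the table of §2.

**Nil.** Take $\phi_s(x,y,z)=(s^{2/7}x,s^{1/7}y,s^{1/7}z)$. It fixes $0$ and multiplies each $\theta_i$ by a constant, so it is an automorphism. We get the smooth limit
$$g_\infty(t)=A_*t^{-1/14}\theta_1^2+t^{3/14}(B_*\theta_2^2+C_*\theta_3^2)=t^{1/2}\phi_{1/t}^*\,g_\infty(1).$$
It solves the flow, so $g_\infty(1)$ is a soliton.

**$\widetilde{\mathrm{SL}}_2$ with $B=C$.** Here $g=A(dx+\sinh y\,dz)^2+Bg_{\mathbb H}$, where $g_{\mathbb H}=dy^2+\cosh^2y\,dz^2$ is the hyperbolic metric. Take $\phi_s(x,y,z)=(s^{1/6}x,y,z)$. The smooth limit is $A_*dx^2+B_*g_{\mathbb H}$.

**$\widetilde{\mathrm E}(2)$.** If $B=C$, then $g=A\,dx^2+C(dy^2+dz^2)$ is a flat soliton. Taking $\phi_s=s^{1/4}\,\mathrm{id}$ gives $\phi_s^*g_s=g_0$.

If $B>C$, take $\phi_s(x,y,z)=(s^{1/12}x,s^{1/4}y,s^{1/4}z)$. With $A,B,C$ evaluated at time $st$,
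$$\phi_s^*g_s(t)=s^{-1/3}A\,dx^2+C(dy^2+dz^2)+(B-C)\big(\cos(s^{1/12}x)\,dy+\sin(s^{1/12}x)\,dz\big)^2 .$$
The last term has $C^1$ norm $O(s^{-1/6}s^{1/12})\to0$. So the metrics converge in $C^1$ to the flat metric $A_*t^{1/3}dx^2+C_*(dy^2+dz^2)$. No choice of diffeomorphisms gives $C^2$ convergence to a flat metric, because $\mathcal K(g_s(t))\to\mathcal K_*t^{-1/2}\ne0$.

**The groups.** We use two classical facts; see [S, §4].

- **(F1)** (Bieberbach, Auslander.) Give $N=\mathbb R^3$ or Nil a left-invariant metric. Every isometry has the form $n\kappa$, with $n$ a left translation and $\kappa$ an isometric automorphism. In a discrete cocompact group of isometries, the left translations form a subgroup of finite index.
- **(F2)** A discrete group acting freely and cocompactly by isometries of $(\widetilde{\mathrm{SL}}_2,\ \theta_1^2+g_{\mathbb H})$ has discrete cocompact image in $\operatorname{Isom}(\mathbb H^2)$. The kernel is an infinite cyclic group of translations in $x$.

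In each case we choose a group $N$ and check that $\gamma^s$ has a limit $\gamma^\infty$ for every fixed $\gamma\in\Gamma$.

- For Nil, let $N=\mathrm{Nil}$. The differential of an isometric automorphism $\kappa$ preserves the centre $\mathbb RF_1$ and its orthogonal complement, so $\kappa$ commutes with $\phi_s$. Thus $(n\kappa)^s=\phi_s^{-1}(n)\kappa\to\kappa$.
- For $\widetilde{\mathrm E}(2)$, let $N=\mathbb R^3$ act by coordinate translations. If $B>C$, the $k_i$ are distinct, so $\Gamma$ preserves each $\theta_i^2$. Hence it preserves $dx^2$ and $dy^2+dz^2$, and consists of Euclidean motions whose linear parts commute with $\phi_s$. This conclusion is immediate if $B=C$. Again $(n\kappa)^s\to\kappa$.
- For $\widetilde{\mathrm{SL}}_2$ with $B=C$, let $N=\mathbb R$ act by translations in $x$. Since $k_1\ne k_2=k_3$, each $\gamma$ preserves $F_1=\partial_x$ up to sign, and so preserves $\theta_1^2$ and $g_{\mathbb H}$. With $\zeta=(y,z)$, it has the form $\gamma(x,\zeta)=(\pm x+f(\zeta),\bar\gamma\zeta)$. Thus
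$$\gamma^s(x,\zeta)=(\pm x+s^{-1/6}f(\zeta),\bar\gamma\zeta)\to(\pm x,\bar\gamma\zeta).$$

The rest of the argument is common to all three cases. The group $N$ acts freely and properly, and is normalized by $\Gamma$ and by $\phi_s$. The automorphisms $n\mapsto n^s$ shrink each compact subset of $N$ to the identity. The space $Y=N\backslash\mathbb R^3$ is a point or $\mathbb H^2$, and $\phi_s$ induces the identity on it. By (F1) and (F2), $\Lambda=\Gamma\cap N$ is cocompact in $N$, and $\Gamma/\Lambda$ acts properly discontinuously and cocompactly on $Y$. We claim that
$$\Gamma_\infty=\{n\gamma^\infty:\ n\in N,\ \gamma\in\Gamma\}.$$

Write $N=\Lambda D$ with $D$ compact. Then $N=\Lambda^sD^s$, and $D^s$ shrinks to the identity. So every $n\in N$ is a limit of elements $\lambda_s^{\,s}$ with $\lambda_s\in\Lambda$, and $(\lambda_s\gamma)^s\to n\gamma^\infty$. This is condition 2.

Conversely, suppose that $\gamma_j^{s_j}(0)$ is bounded. Projecting to $Y$ shows that the $\gamma_j$ lie in finitely many cosets of $\Lambda$. Along a subsequence, $\gamma_j=\lambda_j\gamma$ with $\lambda_j\in\Lambda$ and $\gamma$ fixed. Since $\gamma^{s_j}$ converges and $N$ acts properly, a further subsequence of $\lambda_j^{s_j}$ converges in $N$. This is condition 3.

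The limit is collapsed because $N\subset\Gamma_\infty$. Its orbit space is $\Gamma\backslash Y$. This is a point for Nil and $\widetilde{\mathrm E}(2)$, and a compact hyperbolic 2-orbifold for $\widetilde{\mathrm{SL}}_2$.

## 6. There is no soliton on $\widetilde{\mathrm{SL}}_2$

Here $a,b,c>0$. Suppose that $-2h(g_0)=\mathcal L_Xg_0+\alpha g_0$, and let $g(t)$ be the left-invariant flow from $g_0$. The first variation of the Ricci endomorphism depends only on $\partial_tg$. By diffeomorphism invariance and scaling, at $t=0$ we therefore have
$$\partial_t\operatorname{Ric}=\mathcal L_X\operatorname{Ric}-\alpha\operatorname{Ric}.$$
Since $R_i$ is constant in space, $(\mathcal L_X\operatorname{Ric})F_i=(R_i-\operatorname{Ric})[X,F_i]$, which has no $F_i$-component. Thus $R_i'=-\alpha R_i$ at $t=0$. By (1), the ratios
$$R_1/R_3=(p-a)/\sigma,\qquad R_2/R_3=(a-p)/u$$
have derivative zero at $t=0$.

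If $a=p$, the second ratio gives $(\ln(a/p))'=0$. But in this case $a+c=b$ and $k_1=k_2=-2a\sigma$, so (5) gives $(\ln(a/p))'=16bck_1\ne0$.

If $a\ne p$, both $(p-a)/\sigma$ and $u/\sigma$ have derivative zero. Hence so do $a/c$ and $p/c$. By (5), $k_2=0$ and $pk_1=0$. Since $k_1+k_2=R_3\ne0$, we get $p=0$. Then $k_2=a^2\ne0$.

Both cases are contradictory. This completes the proof of the Theorem. $\blacksquare$
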